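\documentclass[11pt]{article}
\usepackage[margin=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools,mathrsfs,bm,enumitem}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=red]{hyperref}

\theoremstyle{plain}
\newtheorem*{theorem}{Theorem}
\newtheorem*{proposition}{Proposition}
\newtheorem*{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem*{definition}{Definition}
\newtheorem*{assumption}{Assumption}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\numberwithin{equation}{section}
\setlist[enumerate]{label=(\roman*)}

\renewcommand{\vec}[1]{\bm{#1}}
\renewcommand{\tilde}[1]{\widetilde{#1}}
\renewcommand{\hat}[1]{\widehat{#1}}
\newcommand{\cat}[1]{\mathscr{#1}}
\newcommand{\bA}{\mathbb{A}}
\newcommand{\bC}{\mathbb{C}}
\newcommand{\bH}{\mathbb{H}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\bQ}{\mathbb{Q}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\bk}{\Bbbk}
\newcommand{\cD}{\mathcal{D}}
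\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\fM}{\mathfrak{M}}
\newcommand{\fN}{\mathfrak{N}}
\newcommand{\fP}{\mathfrak{P}}
\newcommand{\fS}{\mathfrak{S}}
\newcommand{\fU}{\mathfrak{U}}
\newcommand{\fW}{\mathfrak{W}}
\newcommand{\fX}{\mathfrak{X}}
\newcommand{\fY}{\mathfrak{Y}}
\newcommand{\fZ}{\mathfrak{Z}}
\newcommand{\sa}{\mathsf{a}}
\newcommand{\sA}{\mathsf{A}}
\newcommand{\se}{\mathsf{e}}
\newcommand{\sT}{\mathsf{T}}
\newcommand{\sZ}{\mathsf{Z}}
\newcommand{\pl}{\mathrm{pl}}
\newcommand{\sst}{\mathrm{sst}}
\newcommand{\vir}{\mathrm{vir}}
\newcommand{\loc}{\mathrm{loc}}
\newcommand{\cHom}{\mathcal{H}om}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Aut}{Aut}
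\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\Coh}{Coh}
\DeclareMathOperator{\CT}{CT}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\ev}{ev}
\DeclareMathOperator{\Filt}{Filt}
\DeclareMathOperator{\Fr}{Fr}
\DeclareMathOperator{\fr}{fr}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\Grad}{Grad}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\wt}{wt}

\title{Equivariant K-theoretic semistable invariants\\ without framing functors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
  We construct semistable invariants in Liu's concrete equivariant
  K-homology for quasi-smooth semistable loci whose good moduli spaces
  have proper torus-fixed loci. No framing functor is required. For
  the trivial torus, this proves the no-pole conjecture of Karpov and
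  Moreira. Pair invariants also exist without framings, with no
  integers inverted, for any additive function in place of the
  dimension of the framing.
\end{abstract}

\tableofcontents

\section{Introduction}

Let $\cat{A}$ be a $\bC$-linear abelian category with a stability
condition $\tau$, and let a torus $\sT$ act on its moduli stack $\fM =
\bigsqcup_\alpha \fM_\alpha$. Suppose that the semistable locus
$\fM_\alpha^\sst(\tau)$ in the rigidification $\fM_\alpha^\pl$ consists
of stable objects, and has a perfect obstruction theory and a proper
$\sT$-fixed locus. Its K-theoretic enumerative invariants are the
values of $\chi(\fM_\alpha^\sst(\tau), \cO^\vir \otimes -)$. By torus
localization, this is a finite sum of operators
\begin{equation} \label{eq:concrete}
  \chi\left(Z, \cF \otimes u^*(-)\right),
\end{equation}
where $u$ is an equivariant map from a projective variety $Z$ with
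trivial $\sT$-action, and $\cF \in K_\sT(Z)_\loc$. Such sums form the
{\it concrete K-homology} $K_\circ^\sT(-)_\loc$ of Liu \cite{Liu}. He
makes $K_\circ^\sT(\fM)_\loc$ into a multiplicative vertex algebra,
whose Lie bracket governs wall-crossing.

Following Joyce \cite{Joyce21}, Liu also treats classes with strictly
semistable objects. He constructs \cite[Theorem 4.2.5]{Liu} {\it
semistable invariants}
\begin{equation} \label{eq:intro-invariants}
  \sZ_\alpha(\tau) \in K_\circ^\sT(\fM_\alpha^\pl)_{\loc,\bQ}
\end{equation}
from moduli spaces of pairs. This requires a {\it framing functor},
an exact functor from semistable objects to vector spaces, along with
properness assumptions on the spaces of pairs and on a master space.
The extension to $3$-Calabi--Yau categories \cite{KLT} also uses
framing functors. They exist for sheaves and for quiver
representations, but are not known to exist for general hearts in
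$D^b\Coh(X)$, which are needed in applications such as \cite{Karpov}.

Karpov and Moreira \cite{KM} gave a different construction, for
trivial $\sT$. They take the Euler characteristic $\delta_\alpha$ of
the whole semistable stack, and its logarithm $\varepsilon_\alpha$ in
an associative {\it K-Hall algebra}. They prove wall-crossing formulae
for $\varepsilon_\alpha$, and show that it equals
\eqref{eq:intro-invariants} if a framing functor exists. The K-Hall
algebra is much larger than Liu's K-homology: in general
$\delta_\alpha$ fails the finiteness axiom on which the vertex algebra
depends. Their {\it no-pole conjecture} (see \cite[\S 1.3]{KM}), named
after Joyce's motivic theorem \cite[Theorem 8.7]{Joyce07}, predicts
that $\varepsilon_\alpha$ nevertheless comes from a scheme. They prove
it in the presence of a framing functor.

The purpose of this paper is to remove the framing functor from both
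results. We assume that the semistable loci are quasi-smooth and have
separated good moduli spaces with proper $\sT$-fixed loci.
Theorem~\ref{thm:main} then says that $\varepsilon_\alpha$ is defined
equivariantly and is a rational combination of operators
\eqref{eq:concrete}, where each $Z$ is smooth and projective and each
$u$ classifies a family of semistable objects. It has all the
properties required of \eqref{eq:intro-invariants} in \cite{Liu}, and
satisfies the wall-crossing formula (Theorem~\ref{thm:wcf}). We deduce
this from an integral statement: for {\it any} additive integer-valued
function $d$ of the class, the element
\[ \sum_{\substack{\alpha_1 + \cdots + \alpha_k = \alpha\\ \tau(\alpha_i) = \tau(\alpha)}} (-1)^{k-1} d(\alpha_1)\, \delta_{\alpha_1} * \cdots * \delta_{\alpha_k} \]
is concrete, without tensoring with $\bQ$. If $d$ is the dimension of
a framing functor, this is the invariant of the space of pairs.

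The proof has two main ingredients.
\begin{itemize}
\item A {\it coherent} substitute for a framing always exists
  (Proposition~\ref{prop:coherent-framing}). Flattening it produces
  enough quotient stacks, projective over the semistable locus, to
  generate its K-theory. Torus localization on them has poles only
  along the roots of $\GL(n)$, shifted by weights of $\sT$. This is
  why varieties suffice in \eqref{eq:concrete}, and no orbifolds are
  needed.

\item A Lefschetz formula (Proposition~\ref{prop:lefschetz}) shows that
  $\delta_{\alpha_1} * \cdots * \delta_{\alpha_k}$ is the value at
  $\cO^\vir$ of a linear map defined on all coherent sheaves on the
  semistable locus of class $\alpha$. So it may be computed on the
  above generators, which need no compatibility with obstruction
  theories or with direct sums. The tools here are those of
  Halpern-Leistner's non-abelian localization \cite{HL15, HL25}.
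\end{itemize}

We note the limits of the result. As in \cite{KM}, we use derived
stacks and good moduli spaces, whereas \cite{Liu} uses obstruction
theories on classical stacks. We do not treat symmetric obstruction
theories. Our classes lift from $\fM_\alpha^\pl$ to $\fM_\alpha$, but
we do not single out a lift. Finally, operational classes are tested
on bases of finite type (Definition~\ref{def:operational}).

\subsection{Outline of the paper}

Section~\ref{sec:k-theory} concerns general stacks. In
\S\ref{sec:euler} and \S\ref{sec:graded} we fix notation and state the
results that we quote, and in \S\ref{sec:lefschetz} we prove the
Lefschetz formula.

Section~\ref{sec:framings} is the geometric core. Our hypotheses are in
\S\ref{sec:moduli}, and coherent framings are constructed in
\S\ref{sec:coherent}. In \S\ref{sec:abelianization} they are used to
write the contributions of all decompositions of $\alpha$ as different
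expansions of one finite list of rational functions.

Section~\ref{sec:wall-crossing} contains the applications. In
\S\ref{sec:residues} we show that nested commutators of expansions are
concrete. The semistable invariants are constructed in
\S\ref{sec:invariants}, and their wall-crossing formula is in
\S\ref{sec:wcf}.

\section{K-theory of stacks}
\label{sec:k-theory}

\subsection{Euler characteristics}
\label{sec:euler}

\subsubsection{}

All stacks are Artin stacks over $\bC$ with affine diagonal. They are
of finite type, except for moduli stacks of all objects and mapping
stacks, which are locally of finite type. A torus $\sT$, possibly
trivial, acts throughout, and morphisms and sheaves are equivariant
unless stated otherwise. A morphism is {\it projective} if it is
representable and proper and has a relatively ample line bundle.
Pushforwards are derived.

Write $K_\sT(-)$ and $K_\sT^\circ(-)$ for the Grothendieck groups of
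coherent sheaves and of perfect complexes. They are modules over
$\bk_\sT = \bZ[t^\mu]$, and the subscript $\loc$ means that all $1 -
t^\mu$ with $\mu \neq 0$ are inverted. For a vector bundle, $\se(V)
\coloneqq \sum_i (-1)^i \wedge^i V^\vee$.

For a derived stack, both K-groups, as well as good moduli spaces,
refer to the classical truncation. An object of $D^b\Coh$ has a class
in $K_\sT$, the alternating sum of its cohomology sheaves. A derived
stack is {\it quasi-smooth} if its cotangent complex is perfect of
amplitude $[-1,1]$, and then $\cO^\vir$ is the class of its structure
sheaf.

\subsubsection{}

\begin{lemma}[D\'evissage] \label{lem:devissage}
  For each integral closed invariant substack $\fX' \subset \fX$,
  choose a projective morphism $f\colon \fY \to \fX'$ from a smooth
  stack which, over a dense invariant open substack, is an isomorphism
  or a flag bundle. Then the complexes $f_*\cG$, for coherent sheaves
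  $\cG$, generate $D^b\Coh_\sT(\fX)$ under shifts and cones.
\end{lemma}

Such $f$ exist, by functorial resolution \cite{Temkin} applied to
$[\fX'/\sT]$.

\begin{proof}
  The category is generated by coherent sheaves $\cF$ on the various
  $\fX'$. Let $\cG$ be the underived pullback of $\cF$. Then $\cF \to
  f_*\cG$ is generically an isomorphism, and we conclude by Noetherian
  induction on the support.
\end{proof}

\subsubsection{}

\begin{lemma}[Concentration, cf. \cite{Thomason92}] \label{lem:concentration}
  Let $\fY \to Y$ be a morphism to a separated algebraic space,
  equivariant for a torus $H$, and let $Y_0 \subset Y$ be closed and
  invariant. Let $\Omega$ be a set of characters of $H$ such that the
  stabilizer of each point of $Y \setminus Y_0$ lies in the kernel of
  some $\omega \in \Omega$. Then $K_H(\fY \times_Y Y_0) \to K_H(\fY)$
  becomes an isomorphism after inverting $1 - \omega$ for all $\omega
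  \in \Omega$.
\end{lemma}

\begin{proof}
  By the generic slice theorem \cite[Proposition 4.10]{Thomason86}, $Y
  \setminus Y_0$ has a finite stratification by reduced invariant
  subspaces $H/H' \times U$. A character $\omega$ trivial on $H'$ is
  the weight of an invertible function on such a stratum. So $1 -
  \omega$ annihilates all the K-groups, including the higher ones, of
  equivariant coherent sheaves on its preimage. Now use the
  localization sequence.
\end{proof}

\subsubsection{}
\label{sec:gms}

Let $\fX \to X$ be a good moduli space \cite{Alper}, and $x \in \fX$ a
closed point. Then $H = \Aut(x)$ is reductive. By \cite[Theorem
4.12]{AHR}, the image of $x$ has an affine \'etale neighborhood $U \to
X$ with
\begin{equation} \label{eq:chart}
  \fX \times_X U \cong [Y/H],
\end{equation}
where $Y$ is affine and $x$ corresponds to a fixed point.

\subsubsection{}

For brevity, call a morphism {\it cohomologically proper} if it is a
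composite of proper representable morphisms and good moduli space
morphisms. If $\fY$ is cohomologically proper over $\bC$, then for
$\cF \in K_\sT(\fY)$ and $\cK \in K_\sT^\circ(\fY \times S)$,
pushforward to $S$ defines
\[ \chi(\fY, \cF \otimes \cK) \in K_\sT^\circ(S). \]
Indeed, both kinds of pushforward preserve bounded coherent complexes
of finite Tor-dimension over $S$.

Suppose only that $\fY$ is cohomologically proper over a separated
algebraic space $X$ with $X^\sT$ proper. By
Lemma~\ref{lem:concentration}, every $\cF \in K_\sT(\fY)_\loc$ comes
from a unique class on $\fY \times_X X^\sT$. We use that class to
define $\chi(\fY, \cF \otimes \cK) \in K_\sT^\circ(S)_\loc$. If $\cF$
is a sheaf on a closed substack which is cohomologically proper over
$\bC$, this agrees with the previous definition, by the same lemma
applied to that substack. Hence $\chi$ does not depend on $X$, and is
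compatible with products and with projective pushforward.

\subsubsection{}

\begin{definition} \label{def:operational}
  An {\it operational class} on a finite-type stack $\fU$ is a
  collection of $K_\sT^\circ(S)_\loc$-linear maps
  \[ \phi_S\colon K_\sT^\circ(\fU \times S)_\loc \to K_\sT^\circ(S)_\loc, \]
  for all finite-type stacks $S$, which commute with pullback in $S$.
  For $\fY$ locally of finite type, let $\bH(\fY)$ be the colimit of
  the groups of operational classes on its finite-type invariant open
  substacks. As in \cite[\S 2.2]{Liu}, there are arbitrary
  pushforwards, and an associative external product $\boxtimes$ given
  by composition. We omit $S$ from the notation.

  A class is {\it concrete} if it is a finite sum of classes
  \eqref{eq:concrete} with $Z$ smooth and projective. Concrete classes
  form a submodule $K_\circ^\sT(\fY)_\loc \subset \bH(\fY)$.
\end{definition}

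Concrete classes satisfy Liu's localization and finiteness axioms
\cite[Proposition 2.2.10]{Liu}. General elements of $\bH$ do not.

\subsection{Graded and filtered points}
\label{sec:graded}

\subsubsection{}

Let $\Grad(\fY)$ and $\Filt(\fY)$ be the stacks of maps to $\fY$ from
$[*/\bC^\times]$ and $[\bA^1/\bC^\times]$ respectively \cite{HL14}.
There are morphisms
\[ \Grad(\fY) \xleftarrow{\gr} \Filt(\fY) \xrightarrow{\ev} \fY, \]
and split filtrations give a section of $\gr$.

Let $\fZ \subset \Grad(\fY)$ be open and of finite type. Sheaves on
$\fZ$ decompose by weight. Let $\hat K_\sT(\fZ)$ be the group of formal
sums $\sum_w \cF_w$, with $\cF_w \in K_\sT(\fZ)$ of weight $w$ and
$\cF_w = 0$ for $w \gg 0$. Euler characteristics vanish in non-zero
weight, so $\chi(\fZ, - \otimes \cK)$ extends to $\hat K_\sT(\fZ)$
whenever it is defined.

Suppose $\fY$ is a derived stack with perfect tangent complex. On
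$\fZ$, this complex splits as $N^- \oplus T^0 \oplus N^+$ by the sign
of the weight. The tangent complexes of $\Grad(\fY)$ and $\Filt(\fY)$
restrict to $T^0$ and $T^0 \oplus N^+$, and both stacks are smooth
(resp. quasi-smooth) if $\fY$ is. For $N = N_\fY \coloneqq N^- \oplus
N^+$, set
\begin{equation} \label{eq:inverse-euler}
  \frac{1}{\se(N)} \coloneqq (-1)^{\rank N^-} \det(N^-) \otimes \Sym^\bullet\left(N^- \oplus (N^+)^\vee\right).
\end{equation}
This acts on $\hat K_\sT(\fZ)$ and is multiplicative in $N$. It is
inverse to $\se(N)$ if $N$ is a vector bundle.

\subsubsection{}
\label{sec:gms-graded}

Suppose $\fX \to X$ is a good moduli space. Over a chart
\eqref{eq:chart}, the stacks $\Grad(\fX)$ and $\Filt(\fX)$ are disjoint
unions of the stacks $[Y^\lambda/H^\lambda]$ and
$[Y^{\lambda,+}/P_\lambda]$. Here $\lambda$ is a cocharacter,
$Y^{\lambda,+} \subset Y$ is its closed attracting locus, and
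$P_\lambda$ is its parabolic subgroup \cite[\S 1.4]{HL14}. So if $\fZ
\subset \Grad(\fX)$ is open, closed and of finite type, then $\ev\colon
\gr^{-1}(\fZ) \to \fX$ is proper. Moreover, by \cite{Luna}, $\fZ$ has a
good moduli space which is finite over $X$, and $\fZ \to \fX$ sends
closed points to closed points.

\subsubsection{}
\label{sec:three-facts}

We quote three results of derived algebraic geometry. Their
equivariant forms follow by taking quotients by $\sT$.
\begin{enumerate}
\item \label{it:local-cohomology} Let $j\colon \fS \to \fW$ be a closed
  immersion with perfect normal complex $N_j$, and let $\cF$ be a
  bounded below complex on $\fW$. Then the local cohomology of $\cF$
  along $\fS$ has an exhaustive increasing filtration with graded
  pieces $j_*(j^!\cF \otimes \Sym^n N_j)$, for $n \ge 0$. See
  \cite[Chapter 9, \S 5]{GR} and \cite[\S 1]{HL20}.
\end{enumerate}
Now let $\fY$ be quasi-smooth, $\fZ \subset \Grad(\fY)$ be open and of
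finite type, and $\fS = \gr^{-1}(\fZ)$.
\begin{enumerate}[resume]
\item \label{it:push-to-center} If $\cG$ is perfect on $\fS$, then the
  weight components of $\gr_*\cG$ are perfect and vanish above the top
  weight of $\cG|_\fZ$. In each weight, $\gr_*\cG$ has the same class
  as $\cG|_\fZ \otimes \Sym^\bullet (N^+)^\vee$. See \cite[Lemma
  5.4]{HL15} and \cite{HL25}.
\item \label{it:duality} The relative dualizing complex $\ev^!\cO_\fY$
  is invertible, and restricts to $\det(N^-)[-\rank N^-]$ on the
  classical truncation of $\fZ$. This follows from the identification
  of the canonical complex of a quasi-smooth stack with the graded
  determinant of its cotangent complex \cite{HL20}.
\end{enumerate}

\subsubsection{}

We say that finitely many morphisms {\it stratify} a stack if they are
locally closed immersions, their images partition it, and they can be
ordered so that the union of each initial segment is closed.

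\begin{lemma} \label{lem:BB}
  Let $f\colon \fY \to \fX$ be projective, let $\fZ \subset \Grad(\fX)$
  be open and of finite type, and put $\fS = \gr^{-1}(\fZ)$. Let
  $\fZ_\fY \subset \Grad(\fY)$ and $\fS_\fY \subset \Filt(\fY)$ be
  their preimages. Then $f_\fZ\colon \fZ_\fY \to \fZ$ is projective,
  and $\fS_\fY$ is a finite disjoint union of open and closed
  substacks which stratify $\fY \times_\fX \fS$.
\end{lemma}

\begin{proof}
  Decompose $\fS_\fY$ by the weight of a relatively ample line bundle
  on the associated graded point. The claims concern classical
  truncations, and may be checked over an affine scheme $R \to \fS$.
  Pulling back $\fY$ gives a $\bC^\times$-equivariant projective
  morphism $Y \to R \times \bA^1$. Then $\fS_\fY$ parameterizes its
  equivariant sections, $\fZ_\fY$ is the fixed locus in the fiber over
  $0$, and $\fY \times_\fX \fS$ is the fiber over $1$.

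  A power of the line bundle embeds $Y$ equivariantly into $\bP(V)
  \times R \times \bA^1$, for some representation $V$. Equivariant maps
  $\bA^1 \to \bP(V)$ are parameterized by the Bia{\l}ynicki-Birula
  strata of $\bP(V)$, which are ordered by weight. To land in $Y$ is a
  closed condition on such a map, and on geometric points it holds
  exactly when it holds at $1 \in \bA^1$.
\end{proof}

\subsubsection{}

A {\it $\Theta$-stratification} of $\fY$ is a finite collection of
finite-type open substacks $\fZ_c \subset \Grad(\fY)$, the {\it
centers}, such that the $\gr^{-1}(\fZ_c)$ stratify $\fY$. The trivial
grading is allowed. By Lemma~\ref{lem:BB}, $\Theta$-stratifications
pull back along projective morphisms, and the new centers together
form the preimage of the old ones.

If $\fY$ is smooth, and $\fY$ and all $\fZ_c$ are cohomologically
proper over $\bC$, then
\begin{equation} \label{eq:smooth-localization}
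  \chi(\fY, \cK) = \sum_c \chi\left(\fZ_c, \frac{\cK}{\se(N)}\right), \qquad \cK \in K_\sT^\circ(\fY \times S).
\end{equation}
This is the non-abelian localization formula of Teleman--Woodward
\cite{TW}, in the relative form of \cite{HL25}.

\subsubsection{}
\label{sec:GIT}

A {\it norm} on a stack $\fX$ is a locally constant function
$\|\cdot\|^2$ on $\Grad(\fX)$ which restricts to a positive-definite
rational quadratic form on the cocharacters of every torus in every
stabilizer. Suppose $\fX$ has a norm and a good moduli space $X$. Let
$\fY \to \fX$ be projective, with a relatively ample $\bQ$-line bundle.
Write $\wt$ for its Hilbert--Mumford weight, signed so that
destabilizing filtrations have $\wt > 0$.

Then every unstable point of $\fY$ has an {\it optimal} filtration,
which maximizes $\wt/\|\cdot\|$ and is unique up to rescaling. The
optimal filtrations and the semistable locus form a
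$\Theta$-stratification \cite[Theorem 5.6.1]{HL14}. Its centers have
good moduli spaces which are proper over $X$ \cite[\S 2]{IN}. Over a
small enough chart \eqref{eq:chart}, this is the usual
Hesselink--Kempf--Kirwan--Ness stratification of a scheme projective
over $Y$. It is $\sT$-invariant by uniqueness.

\subsection{A Lefschetz formula}
\label{sec:lefschetz}

\subsubsection{}

\begin{proposition} \label{prop:lefschetz}
  Let $\fX$ be a derived stack with perfect cotangent complex and a
  good moduli space. Let $\fZ \subset \Grad(\fX)$ be open, closed and
  of finite type. There is a unique $\bk_\sT$-linear map
  $\ell_\fZ\colon K_\sT(\fX) \to \hat K_\sT(\fZ)$ such that
  \begin{equation} \label{eq:lefschetz}
    \ell_\fZ(f_*\cG) = (f_\fZ)_*\left(\cO^\vir_{\fZ_\fY} \otimes \frac{\cG}{\se(N_\fY)}\right)
  \end{equation}
  whenever $\fY$ is quasi-smooth, $f\colon \fY \to \fX$ is projective,
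  and $\cG$ is perfect on $\fY$. In particular, if $\fX$ is
  quasi-smooth, then $\ell_\fZ(\cO^\vir_\fX) =
  \cO^\vir_\fZ/\se(N_\fX)$.
\end{proposition}

Note that $\fZ$ need not be the center of a stratum. For centers of
strata, compare the modified pullback and the relative trace formula
of \cite{HL25}.

\begin{proof}
  Put $\fS = \gr^{-1}(\fZ)$. Since $\ev\colon \fS \to \fX$ is proper,
  $\ev^!$ is right adjoint to $\ev_*$. Consider the exact functor $J
  \coloneqq \gr_*\ev^!$. We compute $J(f_*\cG)$.

  Let $\fW = \fY \times_\fX \fS$ be the derived fiber product, with
  projections $p$ to $\fY$ and $f'$ to $\fS$. Taking right adjoints in
  base change gives $\ev^!f_*\cG = f'_*p^!\cG$. By Lemma~\ref{lem:BB},
  the pieces of $j\colon \fS_\fY \to \fW$ stratify $\fW$. On $\fZ_\fY$,
  the complex $N_j$ is the negative-weight part of the tangent complex
  of $f$, so its class is $N_\fY^- - N_\fX^-$. Filter $p^!\cG$ by local
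  cohomology along the strata and apply
  \S\ref{sec:three-facts}\ref{it:local-cohomology}. We find that
  $J(f_*\cG)$ is a finite iterated extension of exhaustively filtered
  objects, whose $n$-th graded pieces add up to
  \[ (f_\fZ)_* \gr_*\left(\ev^*\cG \otimes \ev^!\cO_\fY \otimes \Sym^n N_j\right). \]
  By \S\ref{sec:three-facts}\ref{it:push-to-center}, this complex is
  bounded and coherent in each weight, and its weights are at most $c
  - n$ for a constant $c$. So only finitely many $n$ contribute to each
  weight. Hence $J(f_*\cG)$ is bounded and coherent in each weight, and
  vanishes in large weights. By \S\ref{sec:three-facts}\ref{it:duality},
  its class in $\hat K_\sT(\fZ)$ is
  \begin{equation} \label{eq:J}
    (f_\fZ)_*\left((-1)^{\rank N_\fY^-} \cO^\vir \otimes \cG \otimes \det(N_\fY^-) \otimes \Sym^\bullet\left(N_\fY^- - N_\fX^- + (N_\fY^+)^\vee\right)\right).
  \end{equation}

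  These two finiteness properties are preserved by shifts and cones.
  By Lemma~\ref{lem:devissage}, they hold for $J(\cF)$ for every $\cF
  \in D^b\Coh_\sT(\fX)$. We may therefore define
  \[ \ell_\fZ(\cF) \coloneqq [J(\cF)] \otimes \Sym^\bullet(N_\fX^-). \]
  Then \eqref{eq:lefschetz} follows from \eqref{eq:J} and the
  projection formula. Uniqueness follows from
  Lemma~\ref{lem:devissage}.
\end{proof}

\section{Coherent framings}
\label{sec:framings}

\subsection{The moduli stacks}
\label{sec:moduli}

\subsubsection{}
\label{sec:setting}

Let $\cat{A}$ be a $\bC$-linear abelian category with
finite-dimensional morphism spaces. Let $\fM = \bigsqcup_\alpha
\fM_\alpha$ be a derived moduli stack for $\cat{A}$ with a
$\sT$-action, where $\alpha$ lies in a quotient $\Lambda$ of
$K_0(\cat{A})$. By this we mean the following.
\begin{enumerate}
\item The $\bC$-points of $\fM$ are the objects $E \in \cat{A}$, with
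  stabilizers $\End(E)^\times$, and $\fM_0$ is the point $[0]$.
\item Direct sum $\Phi$ and scaling $\Psi$ make $\fM$ graded monoidal
  \cite[\S 3.3]{Liu}. They identify $\Grad(\fM_\alpha)$ with the
  disjoint union of the $\prod_i \fM_{\alpha_i}$, over decompositions
  $\alpha = \alpha_1 + \cdots + \alpha_k$ into non-zero classes and
  integer weights $\lambda_1 > \cdots > \lambda_k$. Likewise, filtered
  points are filtered objects, with the higher weights on sub-objects.
\item The tangent complex of $\fM_\alpha$ is the restriction to the
  diagonal of $\cE_{\alpha,\alpha}[1]$, for perfect complexes
  $\cE_{\alpha,\beta}$ on $\fM_\alpha \times \fM_\beta$ which are
  bilinear and of degree $(-1,1)$.
\end{enumerate}
These are the standard properties of moduli of objects in an abelian
category; see \cite[\S 7]{AHLH} and \cite[\S 2]{KM}. Write $\Pi\colon
\fM_\alpha \to \fM_\alpha^\pl$ for the rigidification.

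\subsubsection{}

Fix a stability condition $\tau$ in the sense of \cite[\S 4.1]{Liu}.
For $\alpha \neq 0$, let $\fX_\alpha = \fX_\alpha(\tau) \subset
\fM_\alpha$ be the {\it unrigidified} semistable locus. A {\it type} of
$\alpha$ is a tuple $\vec\alpha = (\alpha_1, \ldots, \alpha_k)$ of
non-zero classes with sum $\alpha$, such that $\tau(\alpha_i) =
\tau(\alpha)$ and $\fX_{\alpha_i} \neq \emptyset$ for all $i$. Let
$C_\alpha$ be the set of classes which occur in types of $\alpha$.

\begin{assumption} \label{ass:main}
  For every $\gamma \in C_\alpha$, the locus $\fX_\gamma$ is a
  $\sT$-invariant quasi-smooth open substack of finite type. It has a
  separated good moduli space $X_\gamma$, and $X_\gamma^\sT$ is proper.
\end{assumption}

From now on, $\alpha$ is a class with $\fX_\alpha \neq \emptyset$ for
which this holds. A direct sum of non-zero objects is semistable
exactly when the summands are semistable of the same slope. So
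$\Grad(\fX_\alpha)$ is a disjoint union of copies of the stacks
$\fX_{\vec\alpha} \coloneqq \prod_i \fX_{\alpha_i}$. Let
\[ \ell_{\vec\alpha}\colon K_\sT(\fX_\alpha) \to \hat K_\sT(\fX_{\vec\alpha}) \]
be the map of Proposition~\ref{prop:lefschetz} for the weights
$\lambda_i = -i$.

\subsubsection{}

\begin{lemma} \label{lem:rank}
  The class $\alpha$ has finitely many types. There is a homomorphism
  $r\colon \Lambda \to \bQ$ which takes positive integer values on
  $C_\alpha$.
\end{lemma}

Consequently $\bigoplus_w E_w \mapsto \sum_w w^2 r(E_w)$ is a norm on
$\fX_\alpha$.

\begin{proof}
  Cover $\fX_\alpha$ by finitely many charts \eqref{eq:chart}. A
  maximal torus of $H$ has finitely many stabilizers on $Y$. If $H'$
  is the identity component of one of them, then the classes of the
  $H'$-weight summands of the object are constant on each of the
  finitely many components of $Y^{H'}$. Any decomposition of an object
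  defines a torus in its stabilizer. After conjugation, it is therefore
  a coarsening of one of these weight decompositions. This proves
  finiteness.

  If there were no $r$, then by Gordan's lemma some non-empty sum of
  elements of $C_\alpha$ would vanish in $\Lambda$. The corresponding
  direct sum would be a non-zero object of class $0$.
\end{proof}

\subsection{Construction}
\label{sec:coherent}

\subsubsection{}

Write $X = X_\alpha$, and let $\pi\colon \fN \to X^\sT$ be the
restriction to $X^\sT$ of the classical truncation of $\fX_\alpha$. Put
$\fN_U \coloneqq \fN \times_{X^\sT} U$ for any $U \to X^\sT$.

\begin{definition}
  A coherent sheaf on $\fN_U$ is {\it linear} if, at every $\bC$-point
  and for every decomposition $E = E_1 \oplus \cdots \oplus E_k$ of the
  underlying object into non-zero summands, all weights of the scaling
  torus $(\bC^\times)^k$ on the fiber are coordinate characters. A {\it
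  local framing} is a linear vector bundle in which all $k$ coordinate
  characters always occur.
\end{definition}

At a closed point, $\End(E)^\times$ is reductive. So $\End(E)$ is
semisimple and $\Aut(E) = \prod_i \GL(n_i)$. There, the condition on a
local framing says that its fiber is a sum of the standard
representations $\bC^{n_i}$, each occurring at least once.

\subsubsection{}

\begin{lemma} \label{lem:local-framing} \leavevmode
  \begin{enumerate}
  \item \label{it:lf-exists} There is an \'etale surjection $U \to
    X^\sT$, with $U$ affine, and a local framing $V$ on $\fN_U$.
  \item \label{it:lf-faithful} Every stabilizer acts faithfully on the
    fiber of a local framing.
  \item \label{it:lf-generates} If $V$ and $V'$ are local framings over
    the same affine $U$, then, forgetting $\sT$, the bundle $V'$ is a
    quotient of a sum of copies of $V$.
  \end{enumerate}
\end{lemma}

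\begin{proof}
  \ref{it:lf-exists} Let $x = [E] \in \fN$ be a closed point. It is the
  only closed point in its fiber, so its stabilizer $H$ in $[\fN/\sT]$
  is an extension of $\sT$ by $\Aut(E)$. As $H$ is connected, its
  irreducible representations are isotypic for $\Aut(E)$, and every
  irreducible representation of $\Aut(E)$ occurs in one of them. So
  some representation of $H$ restricts to a sum of standard
  representations in which each occurs. Apply \S\ref{sec:gms} to the
  good moduli space $[\fN/\sT] \to X^\sT$. This extends the
  representation to an equivariant vector bundle $V$ on some $\fN_U$.

  The set of weights of $V$ is locally constant on each
  $\fX_{\vec\alpha} \times_X U$. So the condition on a local framing
  fails on finitely many connected components of these stacks. By
  \S\ref{sec:gms-graded}, their images in $U$ are closed. They miss
  $\pi(x)$, since otherwise a closed point of one of them would map to
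  $x$, where the condition holds. Shrink $U$ to avoid them, and take a
  finite disjoint union of such $U$.

  \ref{it:lf-faithful}, \ref{it:lf-generates} Over an affine $U$, taking
  global sections on $\fN_U$ is exact. So every $\Aut(x)$-equivariant
  map between the fibers of two vector bundles at a closed point $x$
  extends to a map of bundles. If it is surjective (resp. bijective) at
  $x$, it remains so at all points specializing to $x$. This gives
  \ref{it:lf-generates}. It also shows that in a chart \eqref{eq:chart}
  around $x$, at all points specializing to $x$, the bundle $V$ agrees
  with $V|_x \otimes \cO_Y$. The stabilizers of these points are
  subgroups of $\Aut(x)$, which acts faithfully on $V|_x$. This gives
  \ref{it:lf-faithful}.
\end{proof}

Fix $U$ and $V$ as in \ref{it:lf-exists}. There is no reason for $V$ to
descend to $\fN$, but the following is enough.

\subsubsection{}

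\begin{proposition}[Coherent framing] \label{prop:coherent-framing}
  There is a linear equivariant coherent sheaf $\cV$ on $\fN$ whose
  pullback to $\fN_U$ contains $V$ as a direct summand.
\end{proposition}

\begin{proof}
  By Zariski's main theorem, $U$ is open in some $\overline U$ which is
  finite over $X^\sT$. Extend $V$ to an equivariant coherent sheaf on
  $\fN_{\overline U}$, and let $\cF$ be its pushforward to $\fN$. The
  diagonal $U \to U \times_{X^\sT} \overline U$ is an open immersion
  since $U$ is \'etale, and it is closed since it is a section of a
  separated morphism. So $\cF|_{\fN_U} = V \oplus \cF'$ for some
  $\cF'$.

  Consider the image of the evaluation map
  \[ V \otimes \pi^*\pi_*\cHom(V, \cF|_{\fN_U}) \to \cF|_{\fN_U}. \]
  This is an equivariant subsheaf, and its formation commutes with
  \'etale base change on $U$. Over an affine base it is the sum of the
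  images of all maps from $V$, equivariant or not. By
  Lemma~\ref{lem:local-framing}\ref{it:lf-generates}, it is unchanged
  if $V$ is replaced by another local framing. So its two pullbacks to
  $U \times_{X^\sT} U$ agree, and it descends to a subsheaf $\cV
  \subset \cF$. On $\fN_U$, it is a quotient of a sum of copies of $V$,
  hence linear. The construction is additive and sends $V$ to $V$, so
  $V$ is still a summand.
\end{proof}

\subsubsection{}

Let $\sA \subset B \subset \GL(n)$ be the diagonal torus and the
upper-triangular Borel subgroup. For a partition $\cP$ of $\{1, \ldots,
n\}$, let $\sA_\cP \subset \sA$ consist of the elements whose entries
are constant on each block.

\begin{proposition} \label{prop:covers}
  The group $K_\sT(\fN)$ is generated by classes $f_*\cG$, where $\cG$
  is perfect and $f$ is a composite of projective morphisms
  \[ [\tilde Q/B] \xrightarrow{g} [Q/B] \to \fN \]
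  with the following properties, for some $n$.
  \begin{enumerate}
  \item \label{it:separated} $Q$ and $\tilde Q$ are separated algebraic
    spaces with $(\sT \times B)$-actions, and $\tilde Q$ is smooth.
  \item \label{it:stabilizers} Let $x \in Q$ be a $\bC$-point with
    underlying object $E$. Then its stabilizer $\sA_x$ equals $\sA_\cP$
    for some $\cP$, and acts on $E$ as the scaling torus of a
    decomposition $E = \bigoplus_{I \in \cP} E_I$ into non-zero
    summands.
  \end{enumerate}
\end{proposition}

\begin{proof}
  Let $\fN' \subset \fN$ be integral, closed and invariant, and let $n
  > 0$ be the generic rank of $\cV|_{\fN'}$. Consider the Grassmannian
  of rank-$n$ quotients of $\cV|_{\fN'}$. It maps isomorphically to the
  open locus where this sheaf is locally free. Let $\fP$ be the reduced
  closure of that locus, $W$ the tautological quotient on $\fP$, and
  $Q$ the frame bundle of $W$. Let $\tilde Q$ be the pullback of $Q$ to
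  a resolution of $\fP$. Then $[\tilde Q/B] \to \fN'$ is generically a
  flag bundle, so generation follows from Lemma~\ref{lem:devissage}.

  \ref{it:separated} The bundle $W$ is the quotient of the pullback of
  $\cV$ by the sections vanishing on a dense open substack. This
  description respects \'etale base change and direct sums. So over
  each component of $U$ we have $W = V \oplus W'$, with ranks $n_1$ and
  $n_2$ say. The frame bundle of $V$ on $\fN_U$ is an algebraic space
  by Lemma~\ref{lem:local-framing}\ref{it:lf-faithful}, and it is
  affine by Serre's criterion. So the bundle $Q'$ of pairs of frames of
  $V$ and $W'$ on $\fP \times_{X^\sT} U$ is a separated scheme. Hence
  \[ Q \times_{X^\sT} U = Q' \times^{\GL(n_1) \times \GL(n_2)} \GL(n) \]
  is a separated algebraic space. As $X^\sT$ is separated, $Q$ is a
  separated algebraic space, and therefore so is $\tilde Q$.

  \ref{it:stabilizers} The image of $x$ in $[Q/B]$ is a chain of
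  subspaces of the fiber $\cV|_E$, and $B_x$ is the subgroup of
  $\Aut(E)$ preserving this chain. An element $a \in \sA_x$ is thus a
  semisimple automorphism of $E$. Let $E = \bigoplus_c E_c$ be its
  decomposition by eigenvalues $c$, with scaling torus $\sA'$. By
  linearity, the weight spaces of $\sA'$ on $\cV|_E$ are exactly the
  eigenspaces of $a$. So every $a$-invariant subspace is
  $\sA'$-invariant, and $\sA' \subset B_x$.

  The torus $\sA'$ acts faithfully on $W|_x = \bC^n$, by scaling the
  eigenspaces of $a$. Hence $\sA' = \sA_{\cP(a)}$, where $\cP(a)$ is
  the partition by equal entries of $a$. This shows that the group
  $\sA_x$ is a finite union of subtori $\sA_{\cP(a)}$. It is therefore
  connected and equal to one of them.
\end{proof}

\subsection{Reduction to tori}
\label{sec:abelianization}

\subsubsection{}

Consider the ring
\[ \cR(z_1, \ldots, z_m) \coloneqq \bk_{\sT,\loc}\left[z_1^\pm, \ldots, z_m^\pm\right]\left[(1 - t^\mu z_a/z_b)^{-1} : a \neq b, \text{ all } \mu\right]. \]
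Let $w$ be a word containing each of the letters $x_1, \ldots, x_m$
once. For $\rho$ in this ring, expand each inverted factor in powers
of $z_b/z_a$, where $x_a$ precedes $x_b$ in $w$, and let $\CT_w(\rho)$
be the constant term. Extend $\CT_w$ linearly in $w$, and to
coefficients in any $\bk_{\sT,\loc}$-module.

\begin{definition}
  An {\it elementary datum} $\sa = (Z, \cF, u, \rho)$ on an open
  substack $\fU \subset \fM_\alpha$ consists of a smooth projective
  variety $Z$ with trivial $\sT$-action, a class $\cF \in
  K_\sT(Z)_\loc$, an element $\rho \in \cR(z_1, \ldots, z_m)$, and a
  morphism
  \[ u\colon Z \times [*/(\bC^\times)^m] \to \fU \]
  which identifies the diagonal $\bC^\times$ with the scaling
  automorphisms. View $\chi(Z, \cF \otimes u^*\cK)$ as a Laurent
  polynomial in the coordinates $z_a$ of $(\bC^\times)^m$, and define
  $\sa_w \in \bH(\fU)$ by
  \[ \sa_w(\cK) \coloneqq \CT_w\left(\rho \cdot \chi(Z, \cF \otimes u^*\cK)\right). \]
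\end{definition}

For $I \subset \{1, \ldots, m\}$, let $x_I$ be the product of the $x_a$
with $a \in I$, in increasing order.

\subsubsection{}

\begin{theorem} \label{thm:tori}
  Let $\cF \in K_\sT(\fX_\alpha)_\loc$. There are finitely many
  elementary data $\sa$ on $\fX_\alpha$, each equipped with a type
  $(\gamma_1, \ldots, \gamma_m)$ of $\alpha$, such that for every type
  $\vec\alpha = (\alpha_1, \ldots, \alpha_k)$,
  \begin{equation} \label{eq:tori}
    \chi\left(\fX_{\vec\alpha}, \ell_{\vec\alpha}(\cF) \otimes \Phi^*(-)\right) = \sum_{\sa} \sum_{(I_1, \ldots, I_k)} \sa_{x_{I_1} \cdots x_{I_k}}.
  \end{equation}
  The inner sum is over the ordered partitions of $\{1, \ldots, m\}$
  with $\sum_{a \in I_i} \gamma_a = \alpha_i$ for all $i$.
\end{theorem}

The point is that the data $\sa$ do not depend on $\vec\alpha$. The
proof takes the rest of this subsection. Both sides are linear, so by
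Lemma~\ref{lem:concentration} we may assume that $\cF = f_*\cG$ is as
in Proposition~\ref{prop:covers}.

\subsubsection{}

The graded points of $[Q/B]$ form the disjoint union of the stacks
$[Q^\nu/B^\nu]$, over cocharacters $\nu \in \bZ^n$ of $\sA$. Write
$\sA_\nu \coloneqq \sA_{\cP(\nu)}$, where $\cP(\nu)$ is the partition
by equal entries. By
Proposition~\ref{prop:covers}\ref{it:stabilizers}, a point fixed by
$\nu$ is fixed by $\sA_\nu$.

Give $\fN$ the norm from Lemma~\ref{lem:rank}, and choose a relatively
ample line bundle on $[Q/B]$. For each $\cP$ and each connected
component of $Q^{\sA_\cP}$, the norm identifies the linear form $\wt$
with a rational cocharacter $\beta \in \bQ^\cP$ of $\sA_\cP$. Twisting
the line bundle by a rational character of $B$ changes $\beta$ by a
surjective linear function of that character. So after a small generic
twist, we may assume that
\begin{equation} \label{eq:generic}
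  \text{each of the finitely many } \beta \in \bQ^\cP \text{ is non-zero and has distinct entries.}
\end{equation}
This is the usual generic shift of the moment map; cf. \cite{Paradan}.

By \S\ref{sec:GIT}, we get a $\Theta$-stratification of $[Q/B]$. It has
no semistable points, since $\beta \neq 0$. For primitive $\nu$, let
$Q_\nu \subset Q^\nu$ be the reduced open locus where the split
filtration defined by $\nu$ is optimal. Only finitely many $Q_\nu$ are
non-empty, and up to nilpotents the centers make up $\bigsqcup_\nu
[Q_\nu/B^\nu]$.

By Lemma~\ref{lem:BB} and \S\ref{sec:gms-graded}, the same line bundle
and norm also define a $\Theta$-stratification of
$[Q^\lambda/B^\lambda]$, for every $\lambda \in \bZ^n$.

\subsubsection{}

\begin{lemma} \label{lem:centers} \leavevmode
  \begin{enumerate}
  \item \label{it:center-torus} We have $\sA_x = \sA_\nu$ for all $x
    \in Q_\nu$, and $[Q_\nu/B^\nu] \cong M_\nu \times [*/\sA_\nu]$ for
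    a proper algebraic space $M_\nu$ with a $\sT$-action.
  \item \label{it:center-graded} Up to nilpotents, the centers of
    $[Q^\lambda/B^\lambda]$ make up the union of those $[Q_\nu/B^\nu]$
    for which $\lambda$ is a cocharacter of $\sA_\nu$.
  \end{enumerate}
\end{lemma}

\begin{proof}
  \ref{it:center-torus} Write $\sA_x = \sA_\cP$. Then $\nu$ maximizes
  $\wt/\|\cdot\|$ among the cocharacters of $\sA_\cP$, so it is a
  positive multiple of $\beta$. By \eqref{eq:generic}, $\cP(\nu) =
  \cP$.

  Next, $B^\nu = \sA_\nu \times B'$, where $B'$ is the subgroup whose
  first diagonal entry in each block is $1$. Put $M_\nu = [Q_\nu/B']$.
  It has a proper good moduli space, by \S\ref{sec:GIT} and the
  properness of $X^\sT$. Every semisimple element of $B'$ is conjugate
  into $\sA \cap B'$, which acts freely on $Q_\nu$. So the stabilizers
  of $M_\nu$ are unipotent. At closed points they are also reductive,
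  hence trivial. By \S\ref{sec:gms}, $M_\nu$ equals its good moduli
  space.

  \ref{it:center-graded} Let $x \in Q^\lambda$. The stratum of $[Q/B]$
  containing $x$ is open in $\Filt([Q/B])$ and immersed in $[Q/B]$. So
  the cocharacter $\lambda$ of the stabilizer of $x$ lifts to the
  automorphism group of its optimal filtration. Since $\Grad \Filt =
  \Filt \Grad$, this filtration lifts to $[Q^\lambda/B^\lambda]$. It is
  optimal there, because $\wt/\|\cdot\|$ is pulled back from $[Q/B]$.
  Hence, for $x \in Q^\lambda \cap Q^\nu$, the split filtration defined
  by $\nu$ is optimal in one stack exactly when it is optimal in the
  other. Finally, by \ref{it:center-torus}, $Q^\lambda \cap Q_\nu$ is
  all of $Q_\nu$ if $\lambda$ lies in $\sA_\nu$, and is empty
  otherwise. In the first case $B^\nu \subset B^\lambda$.
\end{proof}

\subsubsection{}

By Proposition~\ref{prop:lefschetz}, the value at $\cK$ of the left
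hand side of \eqref{eq:tori} is
\[ \sum_\lambda \chi\left([\tilde Q^\lambda/B^\lambda]_{\vec\alpha}, \frac{\cG \otimes \cK}{\se(N)}\right). \]
Here $\lambda \in \bZ^n$ ranges over vectors whose set of entries is
$\{-1, \ldots, -k\}$, and the subscript selects the components lying
over $\fX_{\vec\alpha}$. Only a finite part of the series $1/\se(N)$
contributes. Pull back the $\Theta$-stratification of
$[Q^\lambda/B^\lambda]$ to the smooth stack $[\tilde
Q^\lambda/B^\lambda]$, and apply \eqref{eq:smooth-localization}. By
Lemma~\ref{lem:centers}, we get one term for each $\nu$ such that
$\lambda$ lies in $\sA_\nu$.

For such a pair, put $\eta = c\lambda + \nu$ with $c \gg 0$. Then
$\tilde Q^\eta = \tilde Q^\lambda \cap \tilde Q^\nu$ and $\cP(\eta) =
\cP(\nu)$, so $B^\eta = B^\nu$, and $Q^\eta$ and $Q^\nu$ have the same
points. On a normal weight, $\eta$ has the sign of $\lambda$ if this is
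non-zero, and the sign of $\nu$ otherwise. So the two series
\eqref{eq:inverse-euler} combine into the one for $\eta$. The term for
$(\lambda, \nu)$ is therefore
\begin{equation} \label{eq:term}
  \chi\left([Q_\nu/B^\nu]_{\lambda,\vec\alpha},\ \se(\mathfrak{b}/\mathfrak{b}^\nu) \otimes \cG_\eta \otimes \cK\right), \qquad \cG_\eta \coloneqq g_*\frac{\cG|_{\tilde Q^\eta}}{\se(N_{\tilde Q^\eta/\tilde Q})}.
\end{equation}
Here $\mathfrak{b}$ is the Lie algebra of $B$, and the subscript
selects the components where the grading by $\lambda$ has type
$\vec\alpha$. The class $\cG_\eta$ lies in the completion of $K_{\sT
\times B^\nu}(Q^\nu)$ with respect to $\eta$.

By homotopy invariance, $K_{\sT \times B^\nu}(Q^\nu) = K_{\sT \times
\sA}(Q^\nu)$, and similarly for $\tilde Q^\eta$. Let $y_1, \ldots, y_n$
be the coordinates on $\sA$.

\subsubsection{}

\begin{lemma} \label{lem:poles}
  For each $\nu$, there is a class $\cF_\nu \in K_{\sT \times
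  \sA}(Q^\nu)$, and a product $s_\nu$ of factors $1 - t^\mu y_i/y_j$
  with $\nu_i \neq \nu_j$, such that $\cG_\eta = s_\nu^{-1}\cF_\nu$ for
  every $\eta$ with $\cP(\eta) = \cP(\nu)$.
\end{lemma}

The normal weights in the resolution $\tilde Q$ are arbitrary. The
lemma says that their poles cancel after pushforward to $Q$, except
along shifted roots.

\begin{proof}
  Let $x \in Q \setminus Q^\nu$ have stabilizer $H \subset \sT \times
  \sA$. Then $H \cap \sA = \sA_\cP$, and some block of $\cP$ contains
  $i$ and $j$ with $\nu_i \neq \nu_j$. The character $y_i/y_j$ of $H$
  is trivial on $H \cap \sA$. It therefore factors through the image of
  $H$ in $\sT$, and extends to a character $t^{-\mu}$ of $\sT$. So $H
  \subset \ker(t^\mu y_i/y_j)$. By Lemma~\ref{lem:concentration}, there
  are $s_\nu$ and $\cF_\nu$ as stated with
  \[ s_\nu \cdot g_*\cG = \iota_*\cF_\nu, \]
  where $\iota\colon Q^\nu \to Q$ is the inclusion. They do not depend
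  on $\eta$.

  Given $\eta$, let $\Sigma$ be the set of products of factors $1 -
  \omega$, where $\omega$ is a character of $\sT \times \sA$ which is
  non-trivial on $\eta$. It contains $s_\nu$ and acts invertibly on the
  completed groups. By Lemma~\ref{lem:concentration}, for some $s \in
  \Sigma$ the class $s\cG$ is the pushforward of a class $\cG'$ on
  $\tilde Q^\eta$. The self-intersection formula gives $\cG_\eta =
  s^{-1}g_*\cG'$. Now $\iota_*(s_\nu\, g_*\cG' - s\cF_\nu) = 0$. By
  Lemma~\ref{lem:concentration} again, $s_\nu\, g_*\cG' - s\cF_\nu$ is
  annihilated by an element of $\Sigma$, so it vanishes in the
  completion.
\end{proof}

\subsubsection{}

\begin{proof}[End of the proof of Theorem~\ref{thm:tori}]
  Fix $\nu$ and a connected component $M$ of $M_\nu$. Number the blocks
  of $\cP(\nu)$ by $1, \ldots, m$ in decreasing order of $\nu$, and let
  $z_1, \ldots, z_m$ be the corresponding coordinates on $\sA_\nu$.
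  Over $M$, the torus $\sA_\nu$ decomposes the object into summands of
  a fixed type $(\gamma_1, \ldots, \gamma_m)$.

  On $M \times [*/\sA_\nu]$, the class
  $\se(\mathfrak{b}/\mathfrak{b}^\nu) \otimes \cF_\nu$ lies in
  $K_\sT(M)[z_1^\pm, \ldots, z_m^\pm]$. By
  Lemma~\ref{lem:concentration}, Chow's lemma and
  Lemma~\ref{lem:devissage}, the module $K_\sT(M)_\loc$ is generated by
  pushforwards from smooth projective varieties $Z$ with trivial
  action. On such a $Z$, each factor of $s_\nu$ becomes $1 - v\cL$,
  where $v = t^{\mu'} z_a/z_b$ with $a \neq b$, and $\cL$ is a
  non-equivariant line bundle. As $\cL - 1$ is nilpotent in $K(Z)$,
  \[ \frac{1}{1 - v\cL} = \sum_{j \ge 0} \frac{v^j (\cL - 1)^j}{(1 - v)^{j+1}} \]
  is a finite sum, and this identity is preserved by every expansion.

  By Lemma~\ref{lem:poles}, we obtain finitely many elementary data
  $\sa$, independent of $\lambda$, such that the contribution of $M$ to
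  \eqref{eq:term} is $\sum_\sa \sa_w$. The word $w$ lists the blocks in
  decreasing order of $\eta$. Finally, the relevant cocharacters
  $\lambda$ of $\sA_\nu$ correspond to the ordered partitions $(I_1,
  \ldots, I_k)$ in \eqref{eq:tori}, by letting $\lambda$ be $-i$ on
  $I_i$. For $\eta = c\lambda + \nu$, we get $w = x_{I_1} \cdots
  x_{I_k}$.
\end{proof}

\section{Wall-crossing}
\label{sec:wall-crossing}

\subsection{Residues and the K-Hall algebra}
\label{sec:residues}

\subsubsection{}

Perfect complexes on $\fM_\alpha^\pl$ are the same as perfect complexes
of degree zero on $\fM_\alpha$. So $\Pi_*$ restricts an operational
class to degree zero. Recall Liu's residue map $\rho_{K,z}$ \cite[\S
3.1]{Liu}. It sends a rational function $\varphi(z)$ to the constant
term of its expansion at $\infty$ minus that of its expansion at $0$.
This is the sum of the residues of $\varphi\, dz/z$ away from $0$ and
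$\infty$.

\begin{lemma} \label{lem:residue}
  Let $\sa$ be an elementary datum on $\fU$, and let $w = [x_1, [x_2,
  \cdots [x_{m-1}, x_m] \cdots]]$. Then $\Pi_*\sa_w \in
  \Pi_*K_\circ^\sT(\fU)_\loc$.
\end{lemma}

\begin{proof}
  Let $\cK$ have degree zero. Then $h = \chi(Z, \cF \otimes u^*\cK)$ is
  a homogeneous Laurent polynomial of degree zero. Putting $x_1$ first
  (resp. last) in a word means expanding at $z_1 = \infty$ (resp. $z_1
  = 0$) before treating the other variables. So $\CT_{[x_1,w']} =
  \CT_{w'} \circ \rho_{K,z_1}$, and $\sa_w(\cK)$ is the constant term
  in $z_m$ of
  \[ \rho_{K,z_{m-1}} \cdots \rho_{K,z_1}(\rho h). \]

  Write $\partial^{[\vec k]} = \prod_a \partial_{z_a}^{k_a}/k_a!$. Let
  $\cD_j$ be the $\cR(z_j, \ldots, z_m)$-span of the operators which
  apply some $\partial^{[\vec k]}$ to $h$ and then, for each $a < j$,
  substitute $z_a = t^{\mu_a} z_{b(a)}$ with $b(a) \ge j$.
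  Multiplication by $\rho$ lies in $\cD_1$. We claim that
  $\rho_{K,z_j} \circ \cD_j \subset \cD_{j+1}$ for $j < m$. Indeed, the
  relevant poles are at points $z_j = t^\mu z_b$ with $b > j$. These
  points, and the differences of any two of them, are units in
  $\cR(z_{j+1}, \ldots, z_m)$. Each residue is the value of a divided
  derivative at the pole, and the Leibniz and chain rules for divided
  derivatives have integer coefficients. This proves the claim.

  Since $h$ is homogeneous, it follows that $\sa_w(\cK)$ is a finite
  $\bk_{\sT,\loc}$-linear combination of values $(\partial^{[\vec
  k]}h)(t^{\mu_1}, \ldots, t^{\mu_m})$. The combination does not depend
  on $\cK$ or on the base $S$. For all $i \in \bZ$,
  \[ (\partial^{[k]} z^i)\big|_{z = t^\mu} = t^{-k\mu}\, \chi\left(\bP^k, \cO(-k) \otimes (t^\mu\cO(1))^{\otimes i}\right). \]
  So each such value is an operator \eqref{eq:concrete} for the variety
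  $Z \times \prod_a \bP^{k_a}$, which maps to $Z \times
  [*/(\bC^\times)^m]$ by the line bundles $t^{\mu_a}\cO(1)$, and then
  to $\fU$ by $u$.
\end{proof}

\subsubsection{}

The following is the product of Karpov--Moreira \cite[Theorem A]{KM},
written equivariantly.

\begin{definition}
  Let $\phi \in \bH(\fM_\beta^\pl)$ and $\psi \in \bH(\fM_\gamma^\pl)$.
  Give the first factor of $\fM_\beta \times \fM_\gamma$ the higher
  weight, and let $\sigma$ swap the factors. Define
  \[ (\phi * \psi)(\cK) \coloneqq (\phi \boxtimes \psi)\left(\left[\frac{\Phi^*\cK}{\se(N)}\right]_0\right), \qquad N = (\cE_{\beta,\gamma} \oplus \sigma^*\cE_{\gamma,\beta})[1], \]
  where $[-]_0$ is the part of degree zero in each factor. It is a
  finite sum on every finite-type open substack.
\end{definition}

By bilinearity of $\cE$ and multiplicativity of
\eqref{eq:inverse-euler}, every bracketing of $\phi_1 * \cdots *
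\phi_k$ is given by the same formula on the $k$-fold product, with
decreasing weights. So $*$ is associative. Write $[-,-]$ for its
commutator.

\subsubsection{}

\begin{lemma}[cf. {\cite[Theorem D]{KM}}] \label{lem:bracket}
  Let $\phi$ and $\psi$ be concrete classes on $\fM_\beta$ and
  $\fM_\gamma$, and let $Y(-,z)$ be the vertex product of \cite[\S
  3.3]{Liu}. Then
  \[ [\Pi_*\phi, \Pi_*\psi](\cK) = \rho_{K,z}\big((Y(\phi,z)\psi)(\Pi^*\cK)\big). \]
  This commutator is $\Pi_*$ of a concrete class. The latter can be
  taken on $\fX_{\beta+\gamma}$ if $\phi$ and $\psi$ come from
  $\fX_\beta$ and $\fX_\gamma$ and $\tau(\beta) = \tau(\gamma)$.
\end{lemma}

\begin{proof}
  We may assume that $\phi$ and $\psi$ come from varieties $Z_1$ and
  $Z_2$. Put $Z = Z_1 \times Z_2$, and let $u\colon Z \times
  [*/(\bC^\times)^2] \to \fM_{\beta+\gamma}$ be given by scaling and
  direct sum. By \cite[Lemma 2.1.11]{Liu}, the pullback of $\se(-N)$ is
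  an element of $K(Z) \otimes \cR(z_1,z_2)$. It is the kernel
  $\Theta^\bullet_{\beta,\gamma}(z_1/z_2)$ which defines $Y$. The two
  products use its expansions for the words $x_1x_2$ and $x_2x_1$. This
  gives the formula, and Lemma~\ref{lem:residue} gives the rest.
\end{proof}

\subsection{Semistable invariants}
\label{sec:invariants}

\subsubsection{}

\begin{definition}
  For $\gamma \in C_\alpha$, let $\delta_\gamma \coloneqq
  \chi(\fX_\gamma, \cO^\vir \otimes \Pi^*(-)) \in \bH(\fM_\gamma^\pl)$.
  Call $d\colon C_\alpha \to \bZ$ {\it additive} if $d(\gamma) = \sum_i
  d(\gamma_i)$ for every type $(\gamma_i)_i$ of every $\gamma \in
  C_\alpha$. Summing over the types of $\alpha$, define
  \begin{align*}
    \tilde\sZ_\alpha^d(\tau) &\coloneqq \sum_{\vec\alpha} (-1)^{k-1} d(\alpha_1)\, \delta_{\alpha_1} * \cdots * \delta_{\alpha_k} \in \bH(\fM_\alpha^\pl), \\
    \sZ_\alpha(\tau) &\coloneqq \sum_{\vec\alpha} \frac{(-1)^{k-1}}{k}\, \delta_{\alpha_1} * \cdots * \delta_{\alpha_k} \in \bH(\fM_\alpha^\pl)_\bQ.
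  \end{align*}
  For a class with no semistable objects, all three are defined to be
  zero.
\end{definition}

For trivial $\sT$, the class $\sZ_\alpha(\tau)$ is the class
$\varepsilon_\alpha$ of \cite{KM}.

\subsubsection{}

\begin{theorem}[Semistable invariants] \label{thm:main}
  In the setting of \S\ref{sec:setting}, suppose that
  Assumption~\ref{ass:main} holds.
  \begin{enumerate}
  \item \label{it:integral} For every additive $d$, we have
    $\tilde\sZ_\alpha^d(\tau) \in \Pi_*K_\circ^\sT(\fX_\alpha)_\loc$.
  \item \label{it:no-pole} We have $\sZ_\alpha(\tau) \in
    \Pi_*K_\circ^\sT(\fX_\alpha)_{\loc,\bQ} \subset
    K_\circ^\sT(\fM_\alpha^\pl)_{\loc,\bQ}$. For every additive $d$,
    \begin{equation} \label{eq:pairs}
      \tilde\sZ_\alpha^d(\tau) = \sum_{\vec\alpha} \frac{1}{k!} \Big[\sZ_{\alpha_k}(\tau), \Big[\cdots \big[\sZ_{\alpha_2}(\tau), d(\alpha_1)\sZ_{\alpha_1}(\tau)\big] \cdots\Big]\Big].
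    \end{equation}
  \item \label{it:stable} The class $\sZ_\alpha(\tau)$ depends on
    $\tau$ only through the substack $\fX_\alpha(\tau)$. If there are
    no strictly semistable objects of class $\alpha$, then it equals
    $\chi(\fM_\alpha^\sst(\tau), \cO^\vir \otimes -)$.
  \item \label{it:framed} Let $\Fr$ be a framing functor defined on
    $\fX_\alpha$, with dimension function $\fr$. Then
    $\tilde\sZ_\alpha^{\fr}(\tau)$ is the image under $\Pi_*$ of the
    framed invariant $\tilde\sZ_\alpha^{\Fr}(\tilde\tau)$ of \cite[\S
    4.2]{Liu}. Hence $\sZ_\alpha(\tau)$ is the invariant of
    \cite[Theorem 4.2.5]{Liu} whenever the latter is also defined.
  \end{enumerate}
\end{theorem}

We prove the first three parts now, and the last in
\S\ref{sec:framed-proof}.

\begin{proof}
  \ref{it:integral} By the definition of $*$ and
  Proposition~\ref{prop:lefschetz},
  \[ \delta_{\alpha_1} * \cdots * \delta_{\alpha_k} = \chi\left(\fX_{\vec\alpha}, \frac{\cO^\vir_{\fX_{\vec\alpha}}}{\se(N)} \otimes \Phi^*\Pi^*(-)\right) = \chi\left(\fX_{\vec\alpha}, \ell_{\vec\alpha}(\cO^\vir_{\fX_\alpha}) \otimes \Phi^*\Pi^*(-)\right). \]
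  Apply Theorem~\ref{thm:tori} to $\cF = \cO^\vir_{\fX_\alpha}$ and sum
  over types. This gives $\tilde\sZ_\alpha^d(\tau) = \sum_\sa
  \Pi_*\sa_{w(\sa)}$, where
  \[ w(\sa) = \sum_{k \ge 1} \sum_{(I_1, \ldots, I_k)} (-1)^{k-1} \Big(\sum_{a \in I_1} d(\gamma_a)\Big)\, x_{I_1} \cdots x_{I_k} \]
  is now a sum over {\it all} ordered partitions of $\{1, \ldots, m\}$.

  We compute $w(\sa)$ as for the Dynkin operator \cite[Chapter
  1]{Reutenauer}. Work in the free associative ring on $x_1, \ldots,
  x_m$, modulo words with a repeated letter. Let $D$ be the derivation
  with $Dx_a = d(\gamma_a)x_a$, and put
  \[ G = (1 + x_1) \cdots (1 + x_m) = 1 + \sum_{I \neq \emptyset} x_I. \]
  Then $w(\sa)$ is the part of length $m$ in $D(G)G^{-1}$. Conjugation
  by $1 + x_a$ is $1 + \ad_{x_a}$, so
  \[ D(G)G^{-1} = \sum_{a=1}^m d(\gamma_a)\, (1 + \ad_{x_1}) \cdots (1 + \ad_{x_{a-1}})\, x_a. \]
  Hence $w(\sa) = d(\gamma_m)\,[x_1, [x_2, \cdots [x_{m-1}, x_m]
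  \cdots]]$, and Lemma~\ref{lem:residue} applies.

  \ref{it:no-pole} Let $\delta$, $\sZ$ and $\tilde\sZ$ be the sums of
  the corresponding classes over $\gamma \in C_\alpha$, and let $D$
  multiply degree $\gamma$ by $d(\gamma)$. In degrees lying in
  $C_\alpha$, the definitions say that $1 + \delta = e^\sZ$ and
  \[ \tilde\sZ = D(\delta) * (1 + \delta)^{-1} = D(e^\sZ) * e^{-\sZ} = \sum_{k \ge 1} \frac{1}{k!} \ad_\sZ^{k-1}(D\sZ). \]
  This is \eqref{eq:pairs}. Now take $d = r$ from Lemma~\ref{lem:rank}.
  The term with $k = 1$ is $r(\alpha)\sZ_\alpha(\tau)$, and the other
  terms involve only classes with smaller $r$. We conclude by
  induction, using \ref{it:integral} and Lemma~\ref{lem:bracket}.

  \ref{it:stable} The stacks $\fX_{\vec\alpha}$ are the non-empty
  preimages of $\fX_\alpha$ under the direct sum maps, which gives the
  first claim. If there are no strictly semistable objects, then the
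  only type is $(\alpha)$, so $\sZ_\alpha(\tau) = \delta_\alpha$.
\end{proof}

\subsubsection{}

\begin{remark}
  Let $\sT$ be trivial. By Hirzebruch--Riemann--Roch on the varieties
  $Z$, there is a class $\zeta \in H_*(\fX_\alpha; \bQ)$, pushed
  forward from algebraic cycles, with $\varepsilon_\alpha(\cK) =
  \int_\zeta \ch(\Pi^*\cK)$. In particular, $\varepsilon_\alpha$
  vanishes on a power of the ideal of rank-zero classes, and
  $\varepsilon_\alpha(\cK \otimes \cL^{\otimes i})$ is a polynomial in
  $i \in \bZ$ for every line bundle $\cL$. In contrast, the analogous
  function for $\delta_\alpha$ is not polynomial already when
  $\fM_\alpha^\sst(\tau) = [*/\bC^\times]$.
\end{remark}

\subsubsection{}

For the remaining results, we need the virtual non-abelian localization
formula of \cite{HL25} in the case where only the $\sT$-fixed locus is
proper.

\begin{lemma} \label{lem:virtual-localization}
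  Let $p\colon \fW \to \fX_\alpha$ be smooth and projective. Let $\fW$
  have a $\Theta$-stratification whose centers $\fZ_c$ are
  cohomologically proper over $X_\alpha$. Then
  \[ \chi(\fW, \cO^\vir \otimes \cK) = \sum_c \chi\left(\fZ_c, \cO^\vir \otimes \frac{\cK}{\se(N_\fW)}\right). \]
\end{lemma}

\begin{proof}
  Each $\fZ_c$ maps, by a smooth morphism $p_c$, to a finite union of
  components of $\Grad(\fX_\alpha)$. Let $\ell_c$ be the map of
  Proposition~\ref{prop:lefschetz} for this union, and let $N_p$ be the
  part of non-zero weight in the relative tangent bundle $T_p$. We
  claim that for all $\cF \in K_\sT(\fX_\alpha)_\loc$,
  \[ \chi(\fW, p^*\cF \otimes \cK) = \sum_c \chi\left(\fZ_c, p_c^*\ell_c(\cF) \otimes \frac{\cK}{\se(N_p)}\right). \]
  By Lemmas~\ref{lem:devissage} and \ref{lem:concentration}, we may
  take $\cF = f_*\cG$ for a projective morphism $f\colon \fY \to \fN$
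  from a smooth stack. By \eqref{eq:lefschetz} and flat base change,
  the claim is then \eqref{eq:smooth-localization} for the pulled-back
  stratification of $\fY \times_{\fX_\alpha} \fW$. Now set $\cF =
  \cO^\vir$.
\end{proof}

\subsubsection{}
\label{sec:framed-proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}\ref{it:framed}]
  For trivial $\sT$, this comparison is \cite[Theorems C and D]{KM}. We
  regard $\Fr$ as an equivariant vector bundle on $\fX_\gamma$ for each
  $\gamma \in C_\alpha$; its domain is closed under direct summands.
  Let $p\colon \fW_\gamma \to \fX_\gamma$ be the bundle of lines $L
  \subset \Fr(E)$. By exactness, there is a smallest sub-object $E_1
  \subset E$ of the same slope with $L \subset \Fr(E_1)$. The stable
  pairs of \cite{Liu} are those with $E_1 = E$. They form an open
  substack $\fW_\gamma^\circ$, which is a $\bC^\times$-gerbe over the
  moduli space of pairs.

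  Apply \S\ref{sec:GIT} to $\fW_\alpha$, with the $\bQ$-line bundle
  $\cO(1) \otimes (\det\Fr)^{1/\fr(\alpha)}$ and the norm $\sum_w
  w^2\fr(E_w)$. Given a filtration of $E$, let $w_L$ be maximal such
  that $L \subset \Fr(E')$ for $E' = E_{\ge w_L}$. Then $\wt = w_L -
  \bar w$, where $\bar w$ is the mean of the weights on $\Fr(E)$. Since
  $w_L$ is at most the mean of the weights on $\Fr(E')$, the
  Cauchy--Schwarz inequality gives
  \[ \frac{\wt}{\|\cdot\|} \le \left(\frac{1}{\fr(E')} - \frac{1}{\fr(E)}\right)^{1/2} \le \left(\frac{1}{\fr(E_1)} - \frac{1}{\fr(E)}\right)^{1/2}. \]
  If $E_1 \neq E$, then equality holds for the two-step filtration $E_1
  \subset E$ with $\bar w = 0$. So the centers are $\fW_\alpha^\circ$
  and the products $\fW_{\alpha_1}^\circ \times \fX_{\alpha_2}$, for
  the types $(\alpha_1, \alpha_2)$ of $\alpha$.

  Apply Lemma~\ref{lem:virtual-localization} to $\se(T_p) \otimes
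  p^*\Pi^*\cK$. On the left, $p_*\se(T_p) = \fr(\alpha)$, as in
  \cite[Lemma 2.1.16]{Liu}. On the right, the factor $\se(N_p)$ of
  $\se(T_p)$ cancels against the same factor of $\se(N_\fW)$. The
  result is
  \[ \fr(\alpha)\delta_\alpha = \Pi_*\tilde\sZ_\alpha^{\Fr}(\tilde\tau) + \sum_{(\alpha_1,\alpha_2)} \Pi_*\tilde\sZ_{\alpha_1}^{\Fr}(\tilde\tau) * \delta_{\alpha_2}. \]
  The same holds for every class in $C_\alpha$. This is the recursion
  $D\delta = \tilde\sZ * (1 + \delta)$, which determines
  $\tilde\sZ_\alpha^{\fr}(\tau)$. Finally, by Lemma~\ref{lem:bracket},
  applying $\Pi_*$ to the equations which define Liu's invariants gives
  \eqref{eq:pairs} for $d = \fr$. These have a unique solution because
  $\fr > 0$.
\end{proof}

\subsection{The wall-crossing formula}
\label{sec:wcf}

\subsubsection{}

Let $\tau'$ be a second stability condition, which satisfies
Assumption~\ref{ass:main} for each class in $C_\alpha$. Here $C_\alpha$
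and types still refer to $\tau$. We say that $\tau'$ {\it refines}
$\tau$ at $\alpha$ if, for each $\gamma \in C_\alpha$, we have
$\fX_\gamma(\tau') \subset \fX_\gamma(\tau)$, and the
$\tau'$-Harder--Narasimhan filtrations form a $\Theta$-stratification
of $\fX_\gamma(\tau)$ with centers $\prod_i \fX_{\gamma_i}(\tau')$,
indexed by the types of $\gamma$ with $\tau'(\gamma_1) > \cdots >
\tau'(\gamma_k)$. This is the usual situation in which $\tau$ is on a
wall and $\tau'$ is nearby.

\begin{theorem} \label{thm:wcf}
  If $\tau'$ refines $\tau$ at $\alpha$, then
  \begin{equation} \label{eq:wcf}
    \sZ_\alpha(\tau) = \text{degree-}\alpha\text{ part of } \log \prod_s \exp\Big(\sum_{\gamma \in C_\alpha,\ \tau'(\gamma) = s} \sZ_\gamma(\tau')\Big),
  \end{equation}
  where the product is in decreasing order of the slope $s$. The right
  hand side is a finite rational combination of iterated brackets, so
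  this is an identity in the Lie algebra
  $\Pi_*K_\circ^\sT(\fM)_{\loc,\bQ}$.
\end{theorem}

For trivial $\sT$, as an identity in the K-Hall algebra, this is the
dominant wall-crossing formula of \cite{KM}. What is new is the
equivariance, and the fact that every term is concrete and every
bracket is a residue of the vertex product.

\begin{proof}
  The morphism $\fX_\gamma(\tau) \to X_\gamma(\tau)$ satisfies the
  existence part of the valuative criterion \cite[Theorem A.8]{AHLH}.
  By semistable reduction \cite[\S 6]{AHLH}, so does its restriction to
  the open stratum $\fX_\gamma(\tau')$. Hence $X_\gamma(\tau') \to
  X_\gamma(\tau)$ is proper for all $\gamma \in C_\alpha$. With
  \S\ref{sec:gms-graded}, this shows that all the centers are
  cohomologically proper over $X_\gamma(\tau)$.
  Lemma~\ref{lem:virtual-localization}, with $p$ the identity, gives
  \[ \delta_\gamma(\tau) = \sum_{\tau'(\gamma_1) > \cdots > \tau'(\gamma_k)} \delta_{\gamma_1}(\tau') * \cdots * \delta_{\gamma_k}(\tau'). \]
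  Substitute $1 + \delta = e^\sZ$ on both sides, one slope at a time on
  the right, to get \eqref{eq:wcf}. The last claim follows from the
  Baker--Campbell--Hausdorff formula,
  Theorem~\ref{thm:main}\ref{it:no-pole} and Lemma~\ref{lem:bracket}.
\end{proof}

\phantomsection
\end{document}
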